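\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,bbm}
\usepackage{cite}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\Or}{\mathcal{O}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathbbm{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\I}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\sk}{\mathsf{k}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
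\newtheorem{rem}[prop]{Remark}
\newenvironment{remark}{\begin{rem}\normalfont}{\end{rem}}

\title{Optimal speed of convergence for TASEP with arbitrary particle density and general\\ initial condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We study the one-point distribution of the TASEP height function at time $t$, for any density $\rho\in(0,1)$. For general initial conditions we show that its Kolmogorov distance from the Airy$_2$ variational formula is $\Or(t^{-1/3}\log t)$, and that the logarithm cannot be removed if $\rho\neq1/2$. For flat initial conditions the distance from the GOE Tracy-Widom distribution is of exact order $t^{-1/3}$. In last passage percolation this gives a Berry-Esseen theorem for lines of any slope.
\end{abstract}

\section{Introduction}
In the totally asymmetric simple exclusion process (TASEP) each site of $\Z$ holds at most one particle. Every particle tries at rate one to move a step to the right, and attempts towards an occupied site are suppressed. Let $J(t)$ be the number of jumps across the bond $(0,1)$ up to time $t$.

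The model belongs to the Kardar-Parisi-Zhang (KPZ) class, so $J(t)$ fluctuates on the scale $t^{1/3}$ with a law that depends on the initial condition. The step initial condition leads to the GUE Tracy-Widom distribution $F_{\rm GUE}$~\cite{TW94,Jo00}. Flat initial conditions lead to the GOE Tracy-Widom distribution $F_{\rm GOE}$~\cite{TW96}, as was found for densities $1/2,1/3,\ldots$ from exact formulas~\cite{Sas05,BFPS07,BFP07}. Building on~\cite{CLW16,CFS18}, Ferrari and Occelli~\cite{FO18} treated every density $\rho\in(0,1)$. They proved that if the rescaled initial profile converges to a multiple $\cal R$ of Brownian motion, then the rescaled height converges in law to
\begin{equation}\label{eqVar}
\max_{v\in\R}\{\cA_2(v)-(v-w)^2+{\cal R}(v)\},
\end{equation}
where $\cA_2$ is the Airy$_2$ process~\cite{PS02}. For ${\cal R}=0$ this has distribution function $F_{\rm GOE}(2^{2/3}s)$~\cite{Jo03}.

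The identification of the limit has since been carried much further. The whole height function converges to the KPZ fixed point~\cite{MQR21} (see~\cite{MR23} for other densities), last passage percolation (LPP) converges to the directed landscape~\cite{DOV22,DV21}, and there are analogous theorems for the partially asymmetric process~\cite{ACH24}. These results come without an error bound. Rates are known in cases with a simple explicit kernel. El Karoui~\cite{ElK06} treated the Laguerre ensemble, that is point-to-point LPP, for $s$ bounded from below. Ferrari and Frings~\cite{FF11} computed the first correction for the step and the alternating initial conditions, and noted that error bounds as $s\to-\infty$ are considerably harder. We know of no rate for flat initial conditions of general density, or for general initial profiles.

In this paper we determine the rate. For the flat initial condition with any density $\rho$, and with $\chi=\rho(1-\rho)$, we prove
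\begin{equation}\label{eqIntro}
c\,t^{-1/3}\leq\sup_{s\in\R}\Big|\Pb\big(J(t)\geq\chi t-s\chi^{2/3}t^{1/3}\big)-F_{\rm GOE}(2^{2/3}s)\Big|\leq C t^{-1/3},
\end{equation}
see Theorem~\ref{ThmFlat}. For general initial conditions, Theorem~\ref{ThmMain} bounds the distance from the variational formula by $Ct^{-1/3}\log t$, with no regularity assumption on the profile. The constant grows only polynomially with the size of the profile, so the bound can be averaged over random initial conditions. Theorem~\ref{ThmSharp} shows that the logarithm is really present when $\rho\neq1/2$.

We start from the formula of Matetski, Quastel and Remenik~\cite{MQR21}, whose kernel involves a random walk hitting the initial profile. Its Brownian counterpart goes back to~\cite{QR19}, and passing between extended kernels and path functionals is the theme of~\cite{BCR15}. It is natural to couple the walk with a Brownian motion as in~\cite{KMT}. The obstacle is that the usual continuity estimate for Fredholm determinants is exponential in the norm of the kernel, and this norm grows quickly with $|s|$ and with the size of the profile.

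The main technical novelty is a comparison which loses only polynomial factors. We cut space into short blocks and resum the determinant so that a path pays a factor $1/2$ for each block it crosses. We then bound the product of the limiting determinant and its resolvent by writing it as a matrix element in the exterior algebra. This representation is the one behind the determinant bounds for fermionic covariances in~\cite{PS08,BP17}. We add to it an estimate which decays as $s\to-\infty$ and absorbs the polynomial losses.

Our results concern the one-point distribution only. We do not compute the first correction term, and we do not decide whether the logarithm is needed for $\rho=1/2$.

\bigskip
\emph{Outline}. Section~\ref{SectMain} contains the definitions and the results. In Section~\ref{SectComp} we compare TASEP with the Airy$_2$ process in a finite window. The upper bounds are derived in Section~\ref{SectProof} and the logarithmic lower bound in Section~\ref{SectSharp}. Tail bounds and couplings are collected in two appendices.

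\section{Main results}\label{SectMain}

\subsection{TASEP and LPP}
Let $\eta_j(t)\in\{0,1\}$ be the occupation variables. The height function is defined by
\begin{equation}
h(0,t)=2J(t),\qquad h(j,t)-h(j-1,t)=1-2\eta_j(t),
\end{equation}
and is interpolated linearly between integers. Label the particles from right to left, with $x_1(0)\leq0<x_0(0)$, and set ${\cal L}=\{(k+x_k(0),k)\}$. Put independent ${\rm Exp}(1)$ weights on $\Z^2\setminus{\cal L}$, and let $L_{{\cal L}\to(m,n)}$ be the largest total weight of an up-right path from $\cal L$ to $(m,n)$. The standard correspondence between the two models reads
\begin{equation}\label{eqLPP}
\Pb(L_{{\cal L}\to(m,n)}\leq t)=\Pb(x_n(t)\geq m-n)=\Pb(h(m-n-1,t)\geq m+n-1).
\end{equation}

Fix $\rho\in(0,1)$ and set
\begin{equation}
q=1-\rho,\qquad\chi=\rho q,\qquad\e=\chi^{-2/3}t^{-1/3},\qquad\delta=\tfrac12\chi\e^2.
\end{equation}
We observe the height at a site $a\in\Z$. The rescaled position, height and initial profile are
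\begin{equation}\label{eqScaling}
\begin{gathered}
w=\delta\big(a-(1-2\rho)t\big),\qquad \mathfrak h_t=\tfrac\e2\big(2\chi t+(1-2\rho)a-h(a,t)\big),\\
f(v)=\tfrac\e2\big((1-2\rho)v/\delta-h(v/\delta,0)\big).
\end{gathered}
\end{equation}
This is the scaling of~\cite{FO18}. Note that $f(0)=0$. We compare the two distribution functions
\begin{equation}
F_t(s)=\Pb(\mathfrak h_t\leq s),\qquad F^f_w(s)=\Pb\Big(\max_{v\in\R}\{\cA_2(v)-(v-w)^2+f(v)\}\leq s\Big).
\end{equation}
The second is the one-point distribution of the KPZ fixed point started from $f$. Unless stated otherwise, $C,c>0$ denote constants which depend only on $\rho$ and may change from line to line. We write $s_-=\max(-s,0)$.

\subsection{Speed of convergence for TASEP}
\begin{thm}\label{ThmMain}
Let $\rho\in(0,1)$, $t\geq2$, $a\in\Z$ and $A_0\geq\max(1,w^2)$. For every non-random initial condition such that
\begin{equation}\label{eqGrowth}
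f(v)\leq A_0+\tfrac12(v-w)^2\quad\textrm{for all }v\in\R,
\end{equation}
we have
\begin{equation}\label{eqMain}
\sup_{s\in\R}|F_t(s)-F^f_w(s)|\leq CA_0^C\,t^{-1/3}\log t.
\end{equation}
\end{thm}

The order in $t$ cannot be improved.
\begin{thm}\label{ThmSharp}
Let $\rho\neq1/2$ and $a=\lfloor(1-2\rho)t\rfloor$. For every large enough $t$ there is an initial condition with $f\leq1$ such that
\begin{equation}
|F_t(0)-F^f_w(0)|\geq c\,t^{-1/3}\log t.
\end{equation}
\end{thm}

The initial conditions in Theorem~\ref{ThmSharp} are rough on many scales. For flat ones the logarithm disappears.
\begin{thm}\label{ThmFlat}
Let $\rho\in(0,1)$ and assume that $|h(j,0)-(1-2\rho)j|\leq K$ for all $j\in\Z$. There are $c,C$ depending on $\rho$ and $K$ such that, for all $t\geq2$ and $a\in\Z$,
\begin{equation}
c\,t^{-1/3}\leq\sup_{s\in\R}|F_t(s)-F_{\rm GOE}(2^{2/3}s)|\leq Ct^{-1/3}.
\end{equation}
\end{thm}
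The choice $a=0$ gives (\ref{eqIntro}).

Next we take a random initial condition, independent of the dynamics. Let ${\cal R}=\sqrt2\sigma{\cal B}$, with $\sigma\geq0$ and $\cal B$ a two-sided standard Brownian motion independent of $\cA_2$. The following are quantitative forms of the two assumptions of~\cite{FO18}.

\smallskip\noindent\textbf{Assumption A:} For some $\Delta_t>0$, the profile $f$ can be coupled with $\cal R$ so that $\Pb(\max_{|v|\leq\log t}|f(v)-{\cal R}(v)|>\Delta_t)\leq\Delta_t$.

\smallskip\noindent\textbf{Assumption B:} For some $\kappa_0>0$, the expectation of $\exp(\kappa_0\sup_v\{f(v)-v^2/4\})$ is bounded uniformly in $t$.

\begin{cor}\label{CorRandom}
Under Assumptions A and B, and for $w$ in a bounded set, the Kolmogorov distance between $\mathfrak h_t$ and (\ref{eqVar}) is $\Or(\Delta_t+t^{-1/3}\log t)$. In particular, the stationary TASEP converges to the Baik-Rains distribution~\cite{BR00} at rate $\Or(t^{-1/3}\log t)$.
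\end{cor}

\begin{remark}
Under the qualitative assumptions of~\cite{FO18}, the smallest admissible $A_0$ is a tight random variable. Hence Theorem~\ref{ThmMain} also contains the limit theorem for TASEP proved there.
\end{remark}

\subsection{Speed of convergence for LPP}
Through (\ref{eqLPP}), Theorem~\ref{ThmMain} is also a statement on LPP from a general down-right boundary. We spell out the case of a line.
\begin{cor}\label{CorLPP}
Suppose that $\cal L$ comes from an initial condition as in Theorem~\ref{ThmFlat}, so that it follows the line $\rho m+(1-\rho)n=0$ at bounded distance. For all $(m,n)\in\Z^2$ with $N=\rho m+(1-\rho)n\geq2$,
\begin{equation}
\sup_{s\in\R}\Big|\Pb\big(L_{{\cal L}\to(m,n)}\leq N/\chi+sN^{1/3}/\chi^{2/3}\big)-F_{\rm GOE}(2^{2/3}s)\Big|\leq CN^{-1/3},
\end{equation}
where $C$ depends on $\rho$ and $K$.
\end{cor}

\section{Comparison with the Airy$_2$ process in a finite window}\label{SectComp}

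\subsection{Setting}
In this section $t$ is large, (\ref{eqGrowth}) holds, and $s$ is such that
\begin{equation}
A:=A_0+s_-\leq L:=\e^{-1/10}.
\end{equation}
Define the barrier
\begin{equation}\label{eqBarrier}
\beta(u)=s-f(w-u)\geq-A-u^2/2.
\end{equation}
Since $\cA_2$ is stationary and reflection invariant, $F^f_w(s)$ is the probability that $\cA_2(u)-u^2\leq\beta(u)$ for all $u$.

We identify $(X,Y)\in\Z^2$ with the \emph{lattice point} $p=(u,b)$, where
\begin{equation}
u=\delta(X-(1-2\rho)t),\qquad b=\e(\chi t-\rho X-Y),
\end{equation}
and we refer to $u$ as time. The lattice times form the set $w+\delta\Z$. Let $h_s=2\chi t+(1-2\rho)a-2s/\e$. Then $F_t(s)=\Pb(h(a,t)\geq h_s)$ and
\begin{equation}\label{eqHit}
h(a-X,0)+X+2Y<h_s\iff b>\beta(u).
\end{equation}

Let $c_0$ be a small constant, to be fixed below, and choose $\ell\in\delta\Z$ with $c_0/(2A)\leq\ell\leq c_0/A$. Take lattice times $u_k=u_0+k\ell$, $0\leq k\leq N$, all different from $w$, with $[-L,L]\subset[u_0,u_N]\subset[-2L,2L]$. The interval $[u_{k-1},u_k]$ is the $k$-th \emph{block}. Let $V\subset(u_0,u_N)$ be a finite set which contains $w$ and a point strictly between any two consecutive lattice times, but none of the $u_k$. No constant will depend on $V$.

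Let $\bar h$ be the height function of TASEP started from
\begin{equation}
\bar h(y,0)=\min\{h(y',0)+|y-y'|:\ y'\in\Z,\ w-\delta y'\in[u_0,u_N]\}.
\end{equation}
This initial condition agrees with the original one in a window, is empty to the right of it and is fully occupied to the left. Set
\begin{equation}
\tilde D=\Pb(\bar h(a,t)\geq h_s),\qquad D=\Pb\big(\cA_2(u)-u^2\leq\beta(u)\textrm{ for all }u\in V\big),
\end{equation}
and let $D^-$ be defined as $D$, with $\beta-\e$ in place of $\beta$.

Two auxiliary processes $u\mapsto b(u)$ will appear. The \emph{walk} moves from $(X,Y)$ to $(X+1,Y-1)$ with probability $\rho$ and to $(X+1,Y)$ with probability $q$. Its steps in $b$ are centered with variance $2\delta$. The \emph{Brownian motion} has variance $2$ per unit time. We say that the process \emph{hits} if $b(u)>\beta(u)$ at a lattice time (for the walk) or at a time in $V$ (for the Brownian motion). Quantities related to the walk carry a tilde. For each process consider
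\begin{equation}
b(u_k)-b(u_{k-1})\quad\textrm{and}\quad\max_u\{b(u)-b(u_{k-1})-\beta(u)\},
\end{equation}
where $u$ runs over the relevant times of block $k$. Given a coupling of the two processes on this block, let $\Delta_k$ be the sum of the absolute differences of these two quantities.

\begin{prop}\label{PropComp}
There is a constant $C_1\geq20$ such that, with $\Theta(\Delta)=C_1A_0^{C_1}\Delta$, the following holds.\\
(a) Let $\bar\Delta\geq\e$, and assume that each block admits a coupling with $\|\Delta_k\|_{L^{26}}\leq\bar\Delta$. If $D\geq\Theta(\bar\Delta)$, then $|\tilde D-D|\leq C\Theta(\bar\Delta)$.\\
(b) If $D\geq\Theta(\e)$, then $D-D^-\leq C\Theta(\e)$.
\end{prop}
The proof occupies the rest of this section.

\subsection{Determinantal formulas}
For $p=(u,b)$ we set $x=b+u^2$ and $\phi(p)=ub+\frac23u^3$. For two points $p,p'$ we write $\tau=u'-u$ and $\bar u=(u+u')/2$. A computation gives
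\begin{equation}\label{eqGauge}
e^{\phi(p)-\phi(p')}=\cE Z,\qquad\cE=e^{\tau^3/12-\tau(x+x')/2},\qquad Z=e^{-\bar u(b'-b)-\tau\bar u^2}.
\end{equation}
We multiply every transition kernel from $p$ to $p'$ by $e^{\phi(p)-\phi(p')}$. Lattice kernels are regarded as densities with respect to $\e$ times the counting measure. The Brownian transition density then becomes
\begin{equation}\label{eqHeat}
Q(p,p')=\frac{\cE}{\sqrt{4\pi\tau}}e^{-(x-x')^2/(4\tau)}=e^{-\tau\cH}(x,x'),\qquad\cH=-\partial_x^2+x,
\end{equation}
and we denote by $\tilde Q$ the corresponding kernel of the walk. Let $P$ be the spectral projection of $\cH$ on $(-\infty,0]$, and set
\begin{equation}
\cP(p,p')=(e^{-\tau\cH}P)(x,x')=\int_0^\infty e^{\tau y}\Ai(x+y)\Ai(x'+y)\,dy.
\end{equation}

For a lattice point $p=(X,Y)$ and $j\geq0$ define
\begin{equation}
\begin{gathered}
G_p(z)=\Big(\frac{1-z}{\rho}\Big)^{Y}\Big(\frac qz\Big)^{X+Y}e^{t(z-q)},\\
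\Psi_j(p)=\frac1{2\pi\I}\oint_{\Gamma_0}G_p(z)\Big(\frac zq\Big)^j\frac{dz}z,\qquad\Phi_j(p)=\frac{-1}{2\pi\I}\oint_{\Gamma_1}\frac{(q/z)^j}{G_p(z)}\frac{dz}{z(1-z)},
\end{gathered}
\end{equation}
where $\Gamma_0,\Gamma_1$ are small anticlockwise circles around $0$ and $1$. We have $\Psi_j=0$ if $X+Y<j$, and $\Phi_j=0$ if $Y<0$. The integrands show that $\Psi_j$ and $\Phi_j$ solve the forward and backward equations of the walk:
\begin{equation}\label{eqHarm}
\begin{aligned}
\Psi_j(X+1,Y)&=q\Psi_j(X,Y)+\rho\Psi_j(X,Y+1),\\
\Phi_j(X,Y)&=q\Phi_j(X+1,Y)+\rho\Phi_j(X+1,Y-1).
\end{aligned}
\end{equation}
Set $\tilde\cP(p,p')=\e^{-1}e^{\phi(p)-\phi(p')}\sum_{j\geq0}\Phi_j(p)\Psi_j(p')$. We call a lattice point \emph{admissible} if $|u|\leq2L$ and $b\geq-3L^2-\e\ell/\delta$. By (\ref{eqBarrier}), a walk which hits in a block starts and ends that block at admissible points.

The next definitions are made for both processes. Let $E$ be the transition kernel across a block, and $E^m$ the one across $m$ consecutive blocks. Let $T_k$ and $H_k=E-T_k$ be the contributions of the paths which do not hit and which hit in block $k$. We write $T_{[i,k]}=T_i\cdots T_k$, with empty products equal to the identity. Define $N\times N$ operator matrices by $\bH={\rm diag}(H_k)$ and
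\begin{equation}
\bP_{ik}=\cP\big((u_i,\cdot),(u_{k-1},\cdot)\big),\qquad\bQ^\gamma_{ik}=\Id_{i<k}(\gamma E)^{k-i-1},\qquad\bK=\bP-\bQ^1.
\end{equation}
For the Brownian motion, $\bK_{ik}=e^{-\tau\cH}(P-\Id_{i<k})$ with $\tau=(k-i-1)\ell$, which is a contraction on $L^2(\R)$. The matrix $\bM^\gamma=(1+\bH\bQ^\gamma)^{-1}\bH$ is upper triangular, and the finite Neumann series gives
\begin{equation}\label{eqM}
\bM^\gamma_{ii}=H_i,\qquad\bM^\gamma_{ik}=-H_i(\gamma E-H_{i+1})\cdots(\gamma E-H_{k-1})H_k\quad(i<k).
\end{equation}
Finally we set $\bM=\bM^{1/2}$ and $\bS=\bK+\bQ^{1/2}$. There are two reasons for taking $\gamma=1/2$. The identity operators in the entries $(i,i+1)$ cancel, so that $\bS$ has a smooth kernel. Also, each intermediate factor in (\ref{eqM}) weights a path by $\pm1/2$, whether it hits or not.

\begin{lem}\label{LemDet}
We have $D=\det(1-\bH\bK)=\det(1-\bM\bS)$ and $\tilde D=\det(1-\tilde\bH\tilde\bK)=\det(1-\tilde\bM\tilde\bS)$. These identities hold for any block length.
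\end{lem}
\begin{proof}
In both cases $\bH\bK$ and $\bH\bQ^\gamma$ are trace class, as explained below. Since $\bH\bQ^\gamma$ is nilpotent, $\det(1+\bH\bQ^\gamma)=1$. Moreover
\begin{equation}\label{eqFactor}
1-\bH\bK=(1+\bH\bQ^\gamma)\big(1-\bM^\gamma(\bK+\bQ^\gamma)\big).
\end{equation}
With $\gamma=1/2$ this gives the second equalities. Now take $\gamma=1$. If a path hits at all, the number of blocks in which it hits exceeds by one the number of successive pairs of such blocks. Hence $E^N-T_{[1,N]}=\sum_{i\leq k}E^{i-1}\bM^1_{ik}E^{N-k}$. So, whenever $\cP=\sum_j\Phi_j\otimes\Psi_j$ is a finite sum of products of backward and forward solutions,
\begin{equation}\label{eqMu}
\det(1-\bH\bK)=\det(1-\mu),\qquad\mu_{jj'}=\big\langle\Psi_j(u_0,\cdot),(E^N-T_{[1,N]})\Phi_{j'}(u_N,\cdot)\big\rangle.
\end{equation}

\emph{The walk.} We may restrict all matrices to admissible points. Then $\tilde\bH\tilde\bP$ has finitely many non-zero entries, while $\tilde\bH\tilde\bQ^\gamma$ is banded with entries decaying exponentially in $b$. Thus (\ref{eqMu}) applies.

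Label the particles of $\bar h$ by $1,2,\ldots$ from the right. Then $\tilde D=\Pb(x_n(t)>a)$ for some integer $n$. If $n\leq0$, hitting forces $Y<0$ and both $\tilde D$ and $\det(1-\mu)$ equal one. For $n\geq1$, Theorem~2.6 of~\cite{MQR21} states that $\tilde D=\det(1-\mu')_{\ell^2(\{0,1,\ldots\})}$, with
\begin{equation}\label{eqMQR}
\mu'_{jj'}=\sum_{y\in\Z}\rho\,\Psi_j(a-y,n)\,\E_{B_0=y}\big[\Phi_{j'}(a-B_T+1,n-T-1)\Id_{T<n}\big].
\end{equation}
Here $B$ has steps $-k$ with probability $\rho q^{k-1}$, $k\geq1$, and $T=\min\{m\geq0:B_m>x_{m+1}(0)\}$. In~\cite{MQR21} the formula is written with $1/2$ in place of $\rho$ and $q$; the two kernels are conjugate by powers of $2q$.

Start our walk at some $X<-n$ with the signed weights $\Psi_j(X,\cdot)$, which vanish on $Y\leq n$. By (\ref{eqHarm}), the weight of the step from $(a-y,n)$ to $(a-y+1,n-1)$ is $\rho\Psi_j(a-y,n)$. This step and the later downward steps end at the points $(a-B_m+1,n-m-1)$, $m\geq0$. Condition (\ref{eqHit}) for $\bar h$ says that $n-Y$ exceeds the number of particles initially to the right of $a-X$. It is first met at the end of the downward step with $m=T$. The indicator in (\ref{eqMQR}) is redundant, because $\Phi_{j'}=0$ for $Y<0$. Since $\bar h(\cdot,0)$ has slopes $\pm1$ outside the window, a walk which meets the condition before $u_0$ also meets it at $u_0$, and one which meets it after $u_N$ also meets it at $u_N$. Using (\ref{eqHarm}) to move $\Psi_j$ to time $u_0$ and $\Phi_{j'}$ to time $u_N$, we get $\mu'=\mu$. All sums involved are finite.

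\emph{The Brownian motion.} Let $\Pi_u$ be the projection on $\{x>\beta(u)+u^2\}$. By definition of the Airy$_2$ process~\cite{PS02,Jo03}, $D$ is the Fredholm determinant on $L^2(V\times\R)$ of the operator with entries $\Pi_ue^{-(u'-u)\cH}(P-\Id_{u<u'})\Pi_{u'}$. By (\ref{eqHeat}), $\Pi_ue^{-\tau\cH}$ is Hilbert-Schmidt for $\tau>0$. Decomposing according to the first hit writes $H_kE^m$, $m\geq0$, as a finite sum of products of two Hilbert-Schmidt operators.

Replace $\cH$ by $\cH_\alpha=\cH+\alpha x^2$ with $\alpha>0$. Then $E$ is bounded and $P$ has finite rank, so (\ref{eqMu}) gives
\begin{equation}\label{eqRatio}
\det(1-\bH\bK)=\frac{\det(PT_{[1,N]}P)}{\det(PE^NP)},
\end{equation}
with determinants on the range of $P$. The same computation with ${\rm diag}(\Pi_u)$ in place of $\bH$ shows that the determinant on $L^2(V\times\R)$ equals this ratio too (this is the Eynard-Mehta theorem~\cite{EM98}). Now let $\alpha\downarrow0$. The Hilbert-Schmidt factors above converge in Hilbert-Schmidt norm, by monotone convergence in the Feynman-Kac formula. The operators $\cH_\alpha$ converge to $\cH$ on the common core $C_c^\infty(\R)$, and $0$ is not an eigenvalue of $\cH$. Hence $F(\cH_\alpha)\to F(\cH)$ strongly for bounded $F$ continuous away from $0$. It follows that $\bH\bK$ converges in trace norm. So does the operator on $L^2(V\times\R)$, whose entries have the form $(\Pi_ue^{-\tau_1\cH})F(\cH)(e^{-\tau_1\cH}\Pi_{u'})$ with $\tau_1>0$. This proves $D=\det(1-\bH\bK)$.
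\end{proof}

\subsection{Bound on the resolvent}
\begin{lem}\label{LemRes}
Consider the Brownian case and assume $D>0$. Set $\bR=\bK(1-\bH\bK)^{-1}$ and $\bar s=(s+w^2)_-$. Then, in the operator norm of $L^2(\R)$,
\begin{equation}
D\,\|\bR_{ik}\|\leq Ce^{-\ell\bar s^2/16}\quad\textrm{for all }i,k.
\end{equation}
\end{lem}
\begin{proof}
By the convergence just described, it is enough to prove the bound for $\cH_\alpha$ with $\alpha$ small, with $D$ replaced by (\ref{eqRatio}). We drop the index $\alpha$. We have $\bP_{ik}=(E^{N-i}P)(PE^{k-1-N})$ and $(\bQ^1(1+\bH\bQ^1)^{-1})_{ik}=\Id_{i<k}T_{[i+1,k-1]}$. The formula for the inverse of a finite rank perturbation gives
\begin{equation}
\bR_{ik}=T_{[i+1,N]}P\,(PT_{[1,N]}P)^{-1}PT_{[1,k-1]}-\Id_{i<k}T_{[i+1,k-1]}.
\end{equation}
Let $\Lambda(T)=\bigoplus_m\wedge^mT$ act on the exterior algebra of $L^2(\R)$. Let $\mathsf c^*(\psi)$ be the exterior multiplication by $\psi$ and $\mathsf c(\psi)$ its adjoint; both have norm $\|\psi\|$. Let $\Omega$ be the exterior product of an orthonormal basis of the range of $P$. Then $\det(PT_{[1,N]}P)\langle\varphi,\bR_{ik}\psi\rangle$ equals
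\begin{equation}
\begin{aligned}
-&\big\langle\Omega,\Lambda(T_{[1,i]})\,\mathsf c(\varphi)\,\Lambda(T_{[i+1,k-1]})\,\mathsf c^*(\psi)\,\Lambda(T_{[k,N]})\Omega\big\rangle&&\textrm{if }i<k,\\
&\big\langle\Omega,\Lambda(T_{[1,k-1]})\,\mathsf c^*(\psi)\,\Lambda(T_{[k,i]})\,\mathsf c(\varphi)\,\Lambda(T_{[i+1,N]})\Omega\big\rangle&&\textrm{if }i\geq k.
\end{aligned}
\end{equation}
The first line is the Schur complement formula for a bordered determinant. The second follows by replacing $T_{[k,i]}$ with $T_{[k,i]}+\zeta\,\psi\otimes\varphi$ in $\det(PT_{[1,N]}P)$ and differentiating at $\zeta=0$.

The norm of $\Lambda(e^{-\tau\cH})$ is the product of the eigenvalues of $e^{-\tau\cH}$ which exceed one, that is $\det(Pe^{-\tau\cH}P)$. Therefore
\begin{equation}\label{eqProd}
D\,\|\bR_{ik}\|\leq\prod_{m=1}^N\frac{\|\Lambda(T_m)\|}{\|\Lambda(E)\|}.
\end{equation}
Each $T_m$ is a product of projections $1-\Pi_u$ and of operators $e^{-\tau\cH}$ whose times add up to $\ell$. So each factor is at most one, which suffices if $\bar s<2$.

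For $\bar s\geq2$ we improve the factor of the block $m$ containing $w$. Passing to the adjoint if needed, we may assume that $\tau_0=u_m-w\geq\ell/2$. Write $T_m=T'\bar\Pi T''$, where $\bar\Pi=1-\Pi_w$ is the projection on $\{x\leq-\bar s\}$ and $T''$ is the part of $T_m$ after time $w$. By the Karlin-McGregor formula~\cite{KM59}, the exterior powers of $e^{-\tau\cH}$ have non-negative kernels on ordered configurations. Those of $1-\Pi_u$ are indicator functions. Removing the indicators in $T''$ can thus only increase the norm:
\begin{equation}
\|\Lambda(\bar\Pi T'')\|\leq\|\Lambda(\bar\Pi)\Lambda(e^{-\tau_0\cH})\|.
\end{equation}
Let $n=\lfloor\bar s/2\rfloor$. Take orthonormal translates $\psi_1,\ldots,\psi_n$ of a fixed smooth function, supported in disjoint unit intervals of $[-\bar s,-\bar s/2]$ with centers $y_j$. Since $\bar\Pi\psi_j=0$, we have $\|\Lambda(\bar\Pi)\Xi\|\leq\|\psi_1\wedge\cdots\wedge\psi_n\wedge\Xi\|$ for every $\Xi$. Split $\psi_j=\psi_j'+\psi_j''$ with $\psi'_j=\Id(\cH\leq-\bar s/4)\psi_j$. From $\|(\cH-y_j)\psi_j\|\leq C$ we get $\|\psi_j''\|\leq C/\bar s$. On the other hand,
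\begin{equation}
\mathsf c^*(\psi_j')\Lambda(e^{-\tau_0\cH})=\Lambda(e^{-\tau_0\cH})\,\mathsf c^*(e^{\tau_0\cH}\psi'_j),\qquad\|e^{\tau_0\cH}\psi_j'\|\leq e^{-\ell\bar s/8}.
\end{equation}
Expanding the exterior product, we find that the factor of block $m$ in (\ref{eqProd}) is at most $(e^{-\ell\bar s/8}+C/\bar s)^n$. This is bounded by $Ce^{-\ell\bar s^2/16}$, because $\ell\bar s\leq\ell A\leq c_0$.
\end{proof}

\subsection{Bounds on the kernels}
For $p=(u,b)$ let $d=b+u^2/2+A$ be the height above the parabola in (\ref{eqBarrier}), and define the weight
\begin{equation}
\omega(p)=\exp\big(d_-^2+\ell(|d|+u^2)/100\big).
\end{equation}
For two points put $U^2=u^2+u'^2$, so that $\tau^2\leq2U^2$. Take $c_0\leq\log2$. Inserting $x=d+u^2/2-A$ in $\cE$, we get for $\tau>0$
\begin{equation}\label{eqDamp}
2^{-\tau/\ell}\cE\leq\exp\big(-\tau U^2/12-\tau(d+d')/2\big).
\end{equation}
We write $S(p,p')$ for the kernel of $\bS_{ik}$, where $u=u_i$ and $u'=u_{k-1}$.

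\begin{lem}\label{LemKernel}
We have $|S|+|\partial_bS|+|\partial_{b'}S|\leq CA^C\omega(p)\omega(p')$. At admissible lattice points, $|\tilde S-S|\leq CA^C\e\,\omega(p)\omega(p')$.
\end{lem}
\begin{proof}
Let $\lambda=(\lceil3/\chi\rceil+\frac14)\ell$, so that $|\tau-2\lambda|\geq\ell/2$ for all $\tau\in\ell\Z$. Define
\begin{equation}
I(p,p')=\frac1{(2\pi\I)^2}\int_{-\lambda+\I\R}d\xi\int_{\lambda+\I\R}d\xi'\,\frac{e^{\xi'^3/3-x'\xi'}}{e^{\xi^3/3-x\xi}}\frac1{\xi'-\xi-\tau}.
\end{equation}
Writing the last factor as an integral over a half-line gives $I=\cP-\Id_{\tau>2\lambda}Q$. Set likewise $\tilde I=\tilde\cP-\Id_{\tau>2\lambda}\tilde Q$. Then
\begin{equation}\label{eqSdec}
S=I+c_\tau Q,\qquad\tilde S=\tilde I+c_\tau\tilde Q,\qquad c_\tau=\Id_{\tau>0}\big(2^{-\tau/\ell}-\Id_{\tau<2\lambda}\big),
\end{equation}
and $|c_\tau|\leq C2^{-\tau/\ell}$. Let $\Upsilon=A+|u|+|u'|+|x|+|x'|$, and let $\nabla$ be the gradient in $(x,x',\tau)$. We claim that
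\begin{align}
|I|+|\nabla I|+\e^{-1}|\tilde I-I|&\leq C\Upsilon^Ce^{-\lambda(x+x')}&&\textrm{if }|\tau-2\lambda|\geq\ell/2,\label{eqI}\\
|Q|+|\nabla Q|+\e^{-1}|\tilde Q-Q|&\leq C\Upsilon^C\cE&&\textrm{if }\tau\geq\ell,\label{eqQ}
\end{align}
the last terms being taken at admissible lattice points. This implies the lemma. Indeed $e^{-\lambda x}\leq Ce^{d_-^2}$. By (\ref{eqDamp}), $2^{-\tau/\ell}\cE\leq\exp(-\tau^3/24+\tau^2/8+d_-^2+d_-'^2)$. Since $\ell\geq c/A$, the factor $\Upsilon^C$ is at most $CA^C$ times the remaining part of $\omega(p)\omega(p')$.

The bounds on $I$, $Q$ and their gradients follow directly from the definitions. It remains to estimate the differences.

\smallskip\emph{Local expansion.} Let $\kappa(\theta)=\log(q+\rho e^\theta)$ and $z(\theta)=qe^{-\kappa(\theta)}$. Then $1-z=\kappa'$ and
\begin{equation}\label{eqLogG}
\log G_p(z(\theta))=Y\theta+X\kappa(\theta)-t(\kappa'(\theta)-\rho).
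\end{equation}
The first four derivatives of $\kappa$ at $0$ are $\rho$, $\chi$, $\chi(1-2\rho)$ and $\chi(1-6\chi)$, and $t\chi^2\e^3=1$. For $\theta=\e(\xi-u)$ with $|\xi|,|u|\leq CL$, Taylor's formula gives
\begin{equation}\label{eqTaylor}
\log G_p=\phi(p)+\xi^3/3-x\xi+\Or\big(\e(|\xi|+|u|)^4\big).
\end{equation}
The error does not depend on $b$, and it is small since $\e L^4\to0$.

\smallskip\emph{Contours.} Let $r=z(-\e(\lambda+u))$ and $r'=z(\e(\lambda-u'))$, and use the circles $z=1-(1-r)e^{\I\varphi}$ and $z'=r'e^{\I\varphi'}$. From $|1-z'|^2=(1-r')^2+2r'(1-\cos\varphi')$ and $|z|^2=r^2+2(1-r)(1-\cos\varphi)$ we obtain
\begin{equation}
\begin{aligned}
|G_{p'}(z')|&\leq G_{p'}(r')\exp\Big(-r'(1-\cos\varphi')\Big[t-\frac{\max(Y',0)}{(1-r')^2}\Big]\Big),\\
|G_p(z)|^{-1}&\leq G_p(r)^{-1}\exp\Big(-(1-r)(1-\cos\varphi)\Big[t-\frac{\max(X+Y,0)}{r^2}\Big]\Big).
\end{aligned}
\end{equation}
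Furthermore
\begin{equation}
t(1-r')^2-Y'=\frac{\rho\lambda}\delta+\frac{b'}\e+\Or\Big(\frac{L^2}\e\Big),\qquad tr^2-X-Y=\frac{q\lambda}\delta+\frac b\e+\Or\Big(\frac{L^2}\e\Big).
\end{equation}
At admissible points both are at least $\ell/\delta$, by the choice of $\lambda$. Together with (\ref{eqTaylor}) at $\xi'=\lambda$ and $\xi=-\lambda$, this gives, for $|\varphi|,|\varphi'|\leq\pi$,
\begin{equation}\label{eqDescent}
e^{\phi(p)-\phi(p')}\Big|\frac{G_{p'}(z')}{G_p(z)}\Big|\leq Ce^{-\lambda(x+x')}e^{-c\ell(\varphi^2+\varphi'^2)/\e^2}.
\end{equation}

Summing the geometric series in $j$,
\begin{equation}\label{eqDouble}
\sum_{j\geq0}\Phi_j(p)\Psi_j(p')=\frac{-1}{(2\pi\I)^2}\oint_{\Gamma_1}dz\oint_{\Gamma_0}dz'\,\frac{G_{p'}(z')}{G_p(z)}\frac1{z'(1-z)(z-z')}.
\end{equation}
If $\tau<2\lambda$, then $r'<r$ and we can use our two circles. If $\tau>2\lambda$, then $r'-r\geq c\e\ell$, and the circles cross at two points $z(\theta_\pm)$ where $\varphi'^2\geq c\e\ell$. Moving to them produces the residue term $\frac1{2\pi\I}\int_{\theta_-}^{\theta_+}(G_{p'}/G_p)\,d\theta$, with
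\begin{equation}\label{eqBinom}
G_{p'}/G_p=e^{(Y'-Y)\theta}(q+\rho e^\theta)^{X'-X}.
\end{equation}
We integrate along the vertical segment. The integral over a full vertical period is the transition probability of the walk. The modulus of (\ref{eqBinom}) decreases in $|{\rm Im}\,\theta|\in[0,\pi]$, so on the missing part it is bounded by its value at $\theta_\pm$, to which (\ref{eqDescent}) applies. Thus, in both cases, $\tilde I$ equals $\e^{-1}e^{\phi(p)-\phi(p')}$ times the integral (\ref{eqDouble}) over our circles, up to an error $\Or(\e^{-1}e^{-cL}e^{-\lambda(x+x')})$.

\smallskip\emph{Proof of (\ref{eqI}).} The integral of $|z-z'|^{-1}$ over the two circles is bounded uniformly. By (\ref{eqDescent}), restricting to $|\varphi|,|\varphi'|\leq\e L$ makes an error of the same size as before. In this region set $z=z(\e(\xi-u))$ and $z'=z(\e(\xi'-u'))$. The new contours lie within $\Or(\e L^2)$ of $\mp\lambda+\I\R$, so $|\xi'-\xi-\tau|\geq\ell/4$ on them. With upward orientation, the factor multiplying $(2\pi\I)^{-2}G_{p'}/G_p$ in (\ref{eqDouble}), divided by $\e$, becomes
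\begin{equation}
\frac{\e\,d\xi\,d\xi'}{1-e^{-\e(\xi'-\xi-\tau)}}=\Big(\frac1{\xi'-\xi-\tau}+\Or(\e)\Big)d\xi\,d\xi'.
\end{equation}
By (\ref{eqDescent}) we get $|\tilde I|\leq CA^Ce^{-\lambda(x+x')}$. This proves (\ref{eqI}) if $|x|+|x'|>L$, since then $\e\Upsilon^{10}\geq1$. Otherwise we use (\ref{eqTaylor}) to replace the integrand by that of $I$, at the cost $C\e\Upsilon^Ce^{-\lambda(x+x')}$. We then straighten the contours and extend them to infinity. The pieces added have imaginary part at least $cL$ in absolute value, and they contribute $\Or(e^{-cL}e^{-\lambda(x+x')})$.

\smallskip\emph{Proof of (\ref{eqQ}).} Integrate (\ref{eqBinom}) along $\theta=\e(\I y-\bar u)$ and use (\ref{eqGauge}). This gives
\begin{equation}
\tilde Q=\frac{\cE}{2\pi}\int_{-\pi/\e}^{\pi/\e}e^{-\I y(b'-b)}\exp\Big(\frac\tau\delta\big(\kappa(\theta)-\rho\theta\big)-\tau\bar u^2\Big)dy.
\end{equation}
The kernel $Q$ is the same integral over $\R$, with $\tau(\I y-\bar u)^2$ in place of $\frac\tau\delta(\kappa-\rho\theta)$. Both integrands are bounded by $Ce^{-c\tau y^2}$. For $|y|\leq L$ their ratio is $1+\Or(\e\tau(|y|+|\bar u|)^3)$. This proves (\ref{eqQ}).
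\end{proof}

\subsection{Proof of Proposition~\ref{PropComp}}
We set $\tilde S=S$ whenever one of the arguments is not admissible, which does not change $\det(1-\tilde\bM\tilde\bS)$.

\smallskip\emph{A common space.} Let a point $\pi$ consist of two indices $i\leq k$, a number $b\in\R$, and a realization of the coupled increments on the blocks $i,\ldots,k$. Let $\nu$ be the product of the counting measure, the Lebesgue measure and the laws of the couplings. The Brownian path starts at $p=(u_{i-1},b)$ and ends at a point $p'$ at time $u_k$. The walk starts at the lowest lattice point $\tilde p$ not below $p$, and ends at $\tilde p'$. Let $\iota_j$ be the indicator that the Brownian path hits in block $j$, and put
\begin{equation}
m(\pi)=e^{\phi(p)-\phi(p')}\times\begin{cases}\iota_i&\textrm{if }i=k,\\-\iota_i\iota_k\prod_{i<j<k}(\frac12-\iota_j)&\textrm{if }i<k.\end{cases}
\end{equation}
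Define $\sk(\pi,\pi_1)=m(\pi)S(p',p_1)$, where $p_1$ is the starting point of $\pi_1$. Define $\tilde m$ and $\tilde\sk$ in the same way from the walk. Inserting (\ref{eqM}) in the Fredholm series of Lemma~\ref{LemDet} gives
\begin{equation}
D=\det(1-\sk),\qquad\tilde D=\det(1-\tilde\sk),
\end{equation}
as Fredholm series with respect to $\nu$. The bounds below justify the exchange of integrals. We use the submultiplicative norm
\begin{equation}
\|\sk\|=\int\nu(d\pi)\,\omega(p)\sup_{\pi_1}\frac{|\sk(\pi,\pi_1)|}{\omega(p_1)}.
\end{equation}
After a conjugation and a change of measure, kernels of finite norm are bounded kernels on a finite measure space. Hence the Fredholm series is multiplicative on them, and Hadamard's inequality gives
\begin{equation}\label{eqHadamard}
|\det(1-\sk)-1|\leq\sum_{n\geq1}\frac{n^{n/2}}{n!}\|\sk\|^n\leq C\|\sk\|\quad\textrm{if }\|\sk\|\leq1.
\end{equation}

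\smallskip\emph{Distance between the kernels.} We show that
\begin{equation}\label{eqNorms}
\int\omega(p)|m(\pi)|\omega(p')\,\nu(d\pi)\leq CA^C,\qquad\|\tilde\sk-\sk\|\leq CA^C\bar\Delta.
\end{equation}
Fix $i\leq k$, so that $\tau=(k-i+1)\ell$ and $U^2=u_{i-1}^2+u_k^2$. Let $O$ be the sum of the oscillations of the two paths in the blocks $i$ and $k$, plus $\ell U+\e$. If $m(\pi)\neq0$, then (\ref{eqBarrier}) gives $d,d'\geq-O$, hence $-d\leq-|d|+2O$ and similarly for $d'$. Also $|m|\leq4\cdot2^{-\tau/\ell}\cE Z$. By (\ref{eqDamp}),
\begin{equation}\label{eqMajorant}
(1+U)\,\omega(p)|m|\omega(p')\leq{\cal M}:=CA^C(Z+\tilde Z)\exp\Big(-\frac{\tau U^2}{14}-\frac{\tau|d|}4+2\tau O+2O^2\Big).
\end{equation}
The same bound holds with $\tilde m,\tilde p'$ in place of $m,p'$. Since $\omega(\tilde p_1)\leq2\omega(p_1)$, Lemma~\ref{LemKernel} shows that the integrands of $\|\sk\|$ and $\|\tilde\sk\|$ are bounded by $\cal M$, with larger constants.

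Let $\Delta=\e+\sum_{j=i}^k\Delta_j$. For fixed increments, the set of $b$ for which $\iota_j\neq\tilde\iota_j$ for some $j$ has Lebesgue measure at most $2\Delta\tau/\ell$. Outside this set, $m$ and $\tilde m$ differ only through their exponential factors. There we first replace $\tilde S$ by $S$, using Lemma~\ref{LemKernel}. We then move $(\tilde p,\tilde p',\tilde p_1)$ linearly to $(p,p',p_1)$, each point by a distance at most $\Delta$. Along this segment $d,d'\geq-O$ still holds, the factor $Z$ of (\ref{eqGauge}) is at most $Z+\tilde Z$, and $\partial_b\phi=u$. So the integrand of $\|\tilde\sk-\sk\|$ is at most $\Delta{\cal M}$. Integrating over $b$, the contribution of $(i,k)$ to $\|\tilde\sk-\sk\|$ is at most
\begin{equation}
CA^C(1+\tau)\,e^{-\tau U^2/14}\,\E\big[(Z+\tilde Z)\,\Delta\,e^{2\tau O+2O^2}\big].
\end{equation}

We apply H\"older's inequality with exponents $13/12$, $26$, $26$. The moment generating functions of the increments give $\|Z+\tilde Z\|_{13/12}\leq Ce^{\tau\bar u^2/12}\leq Ce^{\tau U^2/24}$, where for the walk we use $\e\tau|\bar u|^3\leq C$. Next, $\|\Delta\|_{26}\leq2\bar\Delta\tau/\ell$. The oscillations have tails bounded by $Ce^{-cy^2/\ell}$, by the maximal Hoeffding inequality and its Brownian analogue. For small $c_0$ this yields
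\begin{equation}
\|e^{2\tau O+2O^2}\|_{26}\leq Ce^{C\ell(\tau^2+\tau U+\ell U^2)}\leq Ce^{C\ell\tau U^2},
\end{equation}
because $\ell\leq\tau\leq\sqrt2U$. We now fix $c_0$ so small that the total exponent is at most $-\tau U^2/50$. The sum of $(1+\tau)^2e^{-\ell U^2/50}$ over $(i,k)$ is at most $CA^C$. This proves the second bound in (\ref{eqNorms}), and the first one is obtained in the same way without $\Delta$.

For $i=k$, taking the expectation in (\ref{eqMajorant}) at fixed $b$ gives $(H_k\omega)(p)\leq CA^Ce^{-\ell U^2/50-\ell|d|/4}$. The adjoint $H_k^*$ is the kernel $H_k$ for the barrier reflected by $u\mapsto-u$, which also satisfies (\ref{eqBarrier}). Thus
\begin{equation}\label{eqHomega}
\sum_k\big(\|H_k\omega\|_{L^2}+\|H_k^*\omega\|_{L^2}\big)\leq CA^C,\qquad\sum_k\langle\omega,H_k\omega\rangle\leq CA^C.
\end{equation}

\smallskip\emph{The inverse of $1-\sk$.} Let $S^*$ be the kernel of
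\begin{equation}
\bS^*=\bS+\bS(1-\bH\bK)^{-1}\bH\bS=\bS+\bS(\bH+\bH\bR\bH)\bS.
\end{equation}
By Lemma~\ref{LemKernel} and (\ref{eqHomega}), $|S^*|\leq CA^C(1+\max_{i,k}\|\bR_{ik}\|)\,\omega(p)\omega(p')$. By (\ref{eqFactor}), $(1-\bM\bS)(1-\bH\bK)^{-1}\bH=\bM$, and therefore $\bS^*=\bS+\bS\bM\bS^*$. Hence $\mathsf r(\pi,\pi_1)=m(\pi)S^*(p',p_1)$ satisfies $(1-\sk)(1+\mathsf r)=1$.

Since $w\in V$, we have $D\leq F_{\rm GUE}(s+w^2)\leq Ce^{-\ell\bar s^2/16}$. Lemma~\ref{LemRes} and (\ref{eqNorms}) now give
\begin{equation}
\|(1+\mathsf r)(\tilde\sk-\sk)\|\leq CA^Ce^{-\ell\bar s^2/16}\,\bar\Delta/D.
\end{equation}
If $s_-\leq2A_0$, then $A\leq3A_0$. Otherwise $\bar s\geq A/3$, and so $\ell\bar s^2\geq cA$. In both cases the right-hand side is at most $\Theta(\bar\Delta)/D$ for a suitable $C_1$. Since
\begin{equation}
\tilde D=D\det\big(1-(1+\mathsf r)(\tilde\sk-\sk)\big),
\end{equation}
part (a) follows from (\ref{eqHadamard}). For (b) we repeat the argument, replacing the walk by the same Brownian path with the barrier $\beta-\e$. Then $\tilde S=S$ and $\Delta_k=\e$.\qed

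\section{Proof of Theorems~\ref{ThmMain} and~\ref{ThmFlat}}\label{SectProof}
\begin{proof}[Proof of Theorem~\ref{ThmMain}]
We may assume that $t$ is large. Write $F=F^f_w$. The barrier varies by at most $\e$ between consecutive lattice times. By Proposition~\ref{PropKMT}(a), the hypothesis of Proposition~\ref{PropComp}(a) holds with $\bar\Delta=C\e\log t$.

We may also assume that $\Theta(\bar\Delta)<1$, and then $A_0\leq\e^{-1/20}$. If $F(s)\geq\e$, then $F_{\rm GUE}(s+w^2)\geq\e$, so $s_-\leq A_0+C\log t$. Thus $A\leq L$ and the results of Section~\ref{SectComp} apply. Note also that $D\geq F(s)$. Proposition~\ref{PropComp}(b) and Lemma~\ref{LemWindow} below give
\begin{equation}\label{eqLip}
F(s)-F(s-\e)\leq C\Theta(\e)
\end{equation}
whenever $F(s)\geq\Theta(\e)$. For the other values of $s$ this inequality is trivial. In the same way, Proposition~\ref{PropComp}(a) gives
\begin{equation}
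|F_t(s)-F(s)|\leq C\Theta(\bar\Delta)\quad\textrm{for }s\geq s_*:=\min\{s:F(s)\geq\Theta(\bar\Delta)\}.
\end{equation}
By (\ref{eqLip}) we have $F(s_*)\leq C\Theta(\bar\Delta)$, hence also $F_t(s_*)\leq C\Theta(\bar\Delta)$. By monotonicity both functions are $\Or(\Theta(\bar\Delta))$ on $(-\infty,s_*)$. We conclude that
\begin{equation}\label{eqGeneral}
\sup_{s\in\R}|F_t(s)-F(s)|\leq CA_0^C\bar\Delta,
\end{equation}
which is (\ref{eqMain}).
\end{proof}

\begin{lem}\label{LemWindow}
In the setting of Section~\ref{SectComp}, $|\tilde D-F_t(s)|\leq\e$. If $V$ is fine enough, then also $|D-F^f_w(s)|\leq\e$ and $|D^--F^f_w(s-\e)|\leq\e$.
\end{lem}
\begin{proof}
For $|u|\geq L$ we have $\beta(u)+u^2-\e\geq u^2/4$. The claims on $D$ and $D^-$ follow from Proposition~\ref{PropTails}(b) and the continuity of $\cA_2$.

For TASEP we use the envelope property~\cite{Sep99}. Under the basic coupling,
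\begin{equation}
h(a,t)=\min_{X\in\Z}\{h(a-X,0)+h^X\},
\end{equation}
where $h^X$ is distributed as the height $h^{\rm step}(X,t)$ started from $h^{\rm step}(y,0)=|y|$. The same minimum restricted to $u\in[u_0,u_N]$ equals $\bar h(a,t)$. So it suffices to bound the probability that $h(a-X,0)+h^X<h_s$ for some $X$ with $|u|\geq L$. By (\ref{eqHit}), this inequality is equivalent to
\begin{equation}\label{eqViol}
\frac\e2\Big(\frac{t^2+X^2}{2t}-h^X\Big)>\beta(u)+u^2,
\end{equation}
and the right-hand side is at least $L^2/4$. For $|X|\leq t$, Proposition~\ref{PropTails}(c) bounds its probability by $Ce^{-cL^2}$, and there are at most $2t+1$ such $X$. For $|X|>t$, let $X_1=\pm\lfloor t\rfloor$ have the sign of $X$. Since $h^X\geq|X|$ and $h(\cdot,0)$ is $1$-Lipschitz, $h(a-X,0)+h^X\geq h(a-X_1,0)+|X_1|$. This is at least $h_s$, because (\ref{eqViol}) fails at $X_1$ when $h^{X_1}$ is replaced by $|X_1|$.
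\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmFlat}]
Move the origin to a site such that $|w|\leq\delta$. This replaces $K$ by at most $2K$ and changes $\mathfrak h_t$ by $\Or(\e)$. Now $|f|\leq K\e$, so $A_0=\Or(1)$ and $\beta=s+\Or(\e)$. By Lemma~\ref{LemMaxCoupling}, for $V$ fine enough the hypothesis of Proposition~\ref{PropComp}(a) holds with $\bar\Delta=C\e$. The proof of (\ref{eqGeneral}) applies with this value. By Proposition~\ref{PropTails}(a), $F^f_w(s)=F_{\rm GOE}(2^{2/3}s)+\Or(\e)$, which gives the upper bound.

For the lower bound, note that $\mathfrak h_t$ takes values in a lattice of spacing $\e$. So $F_t$ is constant on an open subinterval of $[0,2\e]$ of length $\e$, over which $F_{\rm GOE}(2^{2/3}s)$ increases by at least $c\e$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorRandom}]
Condition (\ref{eqGrowth}) holds with $A_0=1+w^2+\sup_v\{f(v)-v^2/4\}$, whose moments are bounded by Assumption~B. So (\ref{eqMain}) and (\ref{eqLip}) can be averaged over the initial condition. With probability $1-\Or(1/t)$, both $f$ and $\cal R$ are at most $3v^2/8$ for $|v|\geq\log t$. By Proposition~\ref{PropTails}, the two maxima, with $f$ and with $\cal R$, are then both attained in $|v|\leq\log t$, up to a further event of probability $\Or(1/t)$. By Assumption~A they differ by at most $\Delta_t$ with probability $1-\Delta_t-\Or(1/t)$. The averaged form of (\ref{eqLip}) turns this into a bound $\Or(\Delta_t+\e)$ on their Kolmogorov distance.

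In the stationary case $f$ is a two-sided random walk with variance $2$ per unit length. Assumption~A holds with $\sigma=1$ and $\Delta_t=C\e\log t$ by Proposition~\ref{PropKMT}(a), and Assumption~B follows from the maximal Hoeffding inequality. For $\sigma=1$, (\ref{eqVar}) has a Baik-Rains distribution, see~\cite{CFS18}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorLPP}]
Let $|s|\leq\log N$ and $t=N/\chi+sN^{1/3}/\chi^{2/3}$. By (\ref{eqLPP}), the probability in question is $F_t(s')$ with $a=m-n-1$ and $s'=\e(\chi t-N)+\Or(\e)=s+\Or(N^{-1/3})$. So Theorem~\ref{ThmFlat} applies. For $|s|>\log N$ use monotonicity and the tails of $F_{\rm GOE}$.
\end{proof}

\section{Proof of Theorem~\ref{ThmSharp}}\label{SectSharp}
The idea is to build a profile for which each of $c\log t$ scales shifts the distribution by a multiple of $\e$, always in the same direction. The shift comes from the third cumulant $\chi(1-2\rho)$ of the walk. Let $W$ be the centered Bernoulli walk and $B$ the Brownian motion of Appendix~\ref{AppCoupling}.

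To a word in $\{0,1\}$ we associate the function $\varphi$ with $\varphi(0)=0$, slope $\rho$ over each $0$ and slope $\rho-1$ over each $1$. Fix a large integer $R$, and set $n_0=\lceil\log^2t\rceil$ and $n_m=R^mn_0$. Define words $\mathsf w_m$ of length $n_m$ by
\begin{equation}
\mathsf w_0=0^{n_0-\lfloor\rho n_0\rfloor}1^{\lfloor\rho n_0\rfloor},\qquad\mathsf w_{m+1}=\mathsf w_m\,1^k\,0^{(R-2)n_m-k}\,\mathsf w_m.
\end{equation}
Here $k$ is chosen so that the second copy of $\mathsf w_m$ starts at a height $-g_m$ with $|g_m-\sqrt{\chi(R-2)n_m}|\leq1$. This is possible for large $t$, since $\varphi(n_m)=\Or(\sqrt{n_m})$ by induction. The word $\mathsf w_m$ contains $2^m$ copies of $\mathsf w_0$, whose positions we call \emph{base intervals}. Each contains one local maximum of $\varphi$, of height at most $n_0$, and there are no other local maxima. Let $M_m$ be the maximum of $W+\varphi$ over the integers of the base intervals, and $M_m'$ the maximum of $B+\varphi$ over the base intervals. Let $m_*$ be the largest $m$ with $n_m\leq1/\e$, so that $m_*\geq c\log t$.

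\begin{proof}[Proof of Theorem~\ref{ThmSharp}]
Let $\eta_0\eta_{-1}\eta_{-2}\ldots$ consist of $\mathsf w_{m_*}$ followed by ones, and let $\eta_j=0$ for $j>0$. With $\varphi$ extended accordingly, $f(-j\delta)=\e\varphi(j)\leq1$. We take $s=0$ and $A=1$. Let $n=\lceil\e^{-1}(\log t)^{3/4}\rceil$ and $\e'=\e(\log t)^{3/4}$, and apply Lemma~\ref{LemDet} with the single block $[w-n\delta,w+n\delta]$, on which $|u|\leq C\e'$.

For TASEP we have $\bar h=h$. Outside the block $f(w-u)\leq-c(\log t)^{3/4}$. By Proposition~\ref{PropTails}(a), restricting the Airy$_2$ process to the block changes $F^f_w(0)$ by at most $Ce^{-c(\log t)^{9/8}}=\Or(\e)$. We let $V$ become dense in the block.

For a single block $\bK=\bP$, and $\tau=\Or(\e')$ is negative. Undo the conjugation by $e^\phi$ and use (\ref{eqI}), with the constants $\ell,\lambda$ corresponding to $A=1$. For both processes the kernel of $\bK$ is then
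\begin{equation}
K_{\Ai}(b,b')+\Or\big(\e'e^{-\lambda(b+b')+\lambda(|b|+|b'|)/2}\big),
\end{equation}
where $K_{\Ai}$ is the Airy kernel. Let $\mathsf e$ be the increment of the process over the block, and let $\mathsf M$ be the maximum over the block of its increment plus $f(w-u)$. A path started at $b$ hits if and only if $b>-\mathsf M$. By Hadamard's inequality, each of $F_t(0)$ and $F^f_w(0)$ therefore equals
\begin{equation}\label{eqOneBlock}
\sum_{k\geq0}\frac{(-1)^k}{k!}\int_{\R_+^k}db\;\E\det\big[K_{\Ai}(b_i-\mathsf M_i+\mathsf e_i,\,b_j-\mathsf M_j)\big]_{i,j=1}^k+\Or(\e'),
\end{equation}
where $(\mathsf M_i,\mathsf e_i)$ are independent copies of $(\mathsf M,\mathsf e)$. For the walk, the replacement of sums by integrals costs $\Or(\e)$ and is included in the error.

The variables $\mathsf e$ and $\mathsf M-\E\mathsf M$ are centered and sub-Gaussian on the scale $\sqrt{\e'}$, by the bounded differences inequality and Gaussian concentration. Also $\E\mathsf M=\Or(\sqrt{\e'})$. Expand (\ref{eqOneBlock}) to second order in these centered variables. The linear terms have mean zero, and we obtain $F_{\rm GUE}(-\E\mathsf M)+\Or(\e')$.

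The sum $W+\varphi$ is monotone on each linear piece of $\varphi$, so for the walk $\E\mathsf M=\e\,\E M_{m_*}$. A point outside the base intervals lies on a linear piece descending from a local maximum at distance at least $cn_0$. So for the Brownian motion $\E\mathsf M=\e\,(\E M'_{m_*}+\Or(2^{m_*}e^{-cn_0}))$. Altogether
\begin{equation}
F_t(0)-F^f_w(0)=F_{\rm GUE}(-\e\,\E M_{m_*})-F_{\rm GUE}(-\e\,\E M'_{m_*})+\Or(\e').
\end{equation}
Since $F_{\rm GUE}'(0)>0$ and $\e'=o(\e\log t)$, the theorem follows from Lemma~\ref{LemMeans}.
\end{proof}

\begin{lem}\label{LemMeans}
If $\rho\neq1/2$ and $R$ is large enough, then $|\E M_{m_*}-\E M'_{m_*}|\geq c\log t$ for large $t$.
\end{lem}
\begin{proof}
We use a contraction argument in a smooth metric, in the spirit of~\cite{NR04}. Constants $C$ do not depend on $R$. Let $(M^{(1)},W^{(1)})$ and $(M^{(2)},W^{(2)})$ be the copies of $(M_m,W_{n_m})$ attached to the two copies of $\mathsf w_m$ in $\mathsf w_{m+1}$. Let $\mathsf G$ be the increment of $W$ between them. These three are independent, and with ${\cal D}=W^{(1)}+M^{(2)}-M^{(1)}$ we have
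\begin{equation}\label{eqRec}
M_{m+1}=M^{(1)}+(\mathsf G+{\cal D}-g_m)_+,\qquad W_{n_{m+1}}=W^{(1)}+\mathsf G+W^{(2)}.
\end{equation}
The same relations hold for $B$, whose variables we mark with a prime. The vectors $\mathbf y_m=(M_m-\E M_m,W_{n_m})/\sqrt{n_m}$ and $\mathbf y'_m$ are centered and uniformly sub-Gaussian. Set
\begin{equation}
\zeta_m=\sqrt{n_m}\,\sup_\psi|\E\psi(\mathbf y_m)-\E\psi(\mathbf y_m')|,
\end{equation}
where $\psi$ runs over the $C^2$ functions with $|\psi|+|\nabla\psi|+|\nabla^2\psi|\leq e^{|\mathbf y|}$. The variables $M_0$ and $M'_0$ are within $\Or(1)$ in $L^2$ of the values at the local maximum. Proposition~\ref{PropKMT}(b), applied on both sides of it, gives $\zeta_0\leq C$ and $|\E M_0-\E M_0'|\leq C$.

Let $\Xi=(M_{m+1}-\E M_m,W_{n_{m+1}})/\sqrt{n_{m+1}}$. By (\ref{eqRec}) it is a Lipschitz function of $\mathbf y^{(1)}/\sqrt R$, $\mathbf y^{(2)}/\sqrt R$ and $\mathsf G/\sqrt{n_{m+1}}$, and $\Xi'$ is the same function of the primed variables. Let $\Xi''$ be obtained from $\Xi$ by replacing only $\mathsf G$ with the Gaussian $\mathsf G'$. Proposition~\ref{PropKMT}(b) gives
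\begin{equation}\label{eqStep1}
\sqrt{n_{m+1}}\,|\E\psi(\Xi)-\E\psi(\Xi'')|\leq C.
\end{equation}
Now integrate $\psi(\Xi'')$ over $\mathsf G'$, using $\mathsf G'+{\cal D}$ as the integration variable. Derivatives in $\mathbf y^{(1)},\mathbf y^{(2)}$ then fall only on $\psi$ and on the Gaussian density. So the result has Hessian bounded by $CR^{-1}\exp(C(|\mathbf y^{(1)}|+|\mathbf y^{(2)}|)/\sqrt R)$. Affine functions have the same expectation under $\mathbf y_m$ and $\mathbf y_m'$. Replacing the two arguments one after the other, we get for large $R$
\begin{equation}\label{eqStep2}
\sqrt{n_{m+1}}\,|\E\psi(\Xi'')-\E\psi(\Xi')|\leq C\zeta_m/\sqrt R.
\end{equation}
Finally $\mathbf y_{m+1}=\Xi-\E\Xi$, where $\E\Xi$ is bounded, and $\E\Xi-\E\Xi'$ is controlled by taking $\psi$ linear in (\ref{eqStep1}) and (\ref{eqStep2}). Hence $\zeta_{m+1}\leq C+C\zeta_m/\sqrt R$. For large $R$ it follows that $\zeta_m\leq C$ for all $m$.

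Let $\mathsf d_m=\E M_m-\E M_m'$. Taking for $\psi$ the first coordinate in (\ref{eqStep2}), we obtain
\begin{equation}
\mathsf d_{m+1}-\mathsf d_m=\E\big[(\mathsf G+{\cal D}-g_m)_+-(\mathsf G'+{\cal D}-g_m)_+\big]+\Or(R^{-1/2}).
\end{equation}
We condition on $\cal D$ and apply Proposition~\ref{PropKMT}(c), with $\xi=(g_m-{\cal D})/\sqrt{\chi(R-2)n_m}$. Since $\E|\xi-1|\leq CR^{-1/2}$,
\begin{equation}
\mathsf d_{m+1}-\mathsf d_m=\frac{1-2\rho}{6\sqrt{2\pi e}}+\Or(R^{-1/2})+o(1)
\end{equation}
as $t\to\infty$, uniformly in $m$. It remains to fix $R$ large and sum over $m<m_*$.
\end{proof}

\appendix
\section{Tail bounds}
\begin{prop}\label{PropTails}
(a) For every $w$, $\Pb(\max_v\{\cA_2(v)-(v-w)^2\}\leq s)=F_{\rm GOE}(2^{2/3}s)$. The functions $F_{\rm GUE}$ and $F_{\rm GOE}$ have bounded, positive, continuous densities. For $r\geq0$, each is at most $Ce^{-cr^3}$ at $-r$ and at least $1-Ce^{-cr^{3/2}}$ at $r$.\\
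(b) For $r\geq0$, $\Pb(\cA_2(u)>u^2/4\textrm{ for some }|u|\geq r)\leq Ce^{-cr^3}$.\\
(c) For $t\geq1$, $|X|\leq t$ and $r\geq0$,
\begin{equation}
\Pb\Big(h^{\rm step}(X,t)<\frac{t^2+X^2}{2t}-2rt^{1/3}\Big)\leq Ce^{-r}.
\end{equation}
\end{prop}
\begin{proof}
Part (a) is known, see~\cite{Jo03,TW94,TW96}. Part (b) follows from (a) by a union bound over unit intervals.

For (c), the event $h^{\rm step}(X,t)<X+2Y$ is empty unless $m=X+Y$ and $Y$ are positive. In that case it is the event that the passage time from $(1,1)$ to $(m,Y)$ exceeds $t$. Let $0<z_1<z_2<1$, and add ${\rm Exp}(z_2)$ and ${\rm Exp}(1-z_1)$ weights on the horizontal and vertical axes. By Rains' identity~\cite{Rai00} (see~\cite{EJS23} for a probabilistic proof), the resulting larger passage time $\hat L$ satisfies
\begin{equation}
\E\,e^{(z_2-z_1)\hat L}=\Big(\frac{z_2}{z_1}\Big)^m\Big(\frac{1-z_1}{1-z_2}\Big)^Y.
\end{equation}
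By Markov's inequality, the probability is at most $G_p(z_1)/G_p(z_2)$. Since $\kappa''=\kappa'(1-\kappa')$, the derivative of (\ref{eqLogG}) in $\theta$ is
\begin{equation}
Y-\frac{(t-X)^2}{4t}+t\Big(\kappa'(\theta)-\frac{t-X}{2t}\Big)^2.
\end{equation}
For the relevant $Y$, the first two terms add up to at most $1-rt^{1/3}$. There is an interval of length $t^{-1/3}$ on which the last term is at most $4t^{1/3}$. Taking $z_1,z_2$ to be the images of its end-points gives (c).
\end{proof}

\section{Couplings of the Bernoulli walk}\label{AppCoupling}
Let $W_n$ be the sum of $n$ independent Bernoulli$(\rho)$ variables minus $\rho n$, and let $B$ be a Brownian motion with variance $\chi$ per unit time. Constants may also depend on the exponent $p$.

\begin{prop}\label{PropKMT}
(a) For $n\geq2$ there is a coupling such that $\Pb(\max_{y\leq n}|W_{\lfloor y\rfloor}-B_y|>C\log n+r)\leq Ce^{-cr}$ for all $r\geq0$.\\
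(b) For $p\geq1$, the quantile coupling satisfies $\|W_n-B_n\|_p\leq C$.\\
(c) Uniformly in $y\in\R$, with $\xi=y/\sqrt{\chi n}$, as $n\to\infty$,
\begin{equation}
\E(W_n-y)_+-\E(B_n-y)_+=\frac{1-2\rho}6\,\frac{\xi e^{-\xi^2/2}}{\sqrt{2\pi}}+o(1).
\end{equation}
\end{prop}
Part (a) is the theorem of Koml\'os, Major and Tusn\'ady~\cite{KMT}, and (b) is contained in~\cite{Bob18}. Part (c) is obtained by summing the local Edgeworth expansion, whose remainder is $o(n^{-1})(1+|\xi|^3)^{-1}$ (see~\cite{Pet75}, Chapter~VII). For $y<0$ one first passes to negative parts, using that the two means agree.

The next lemma removes the logarithm in (a) if only the maximum and the end-point matter. It is a coupling version of the classical $n^{-1/2}$ rate for boundary crossing probabilities~\cite{Nag70}.

\begin{lem}\label{LemMaxCoupling}
Let $M=\max_{0\leq k\leq n}W_k$ and $M'=\max_{0\leq y\leq n}B_y$. For $p\geq1$ there is a coupling with $\|W_n-B_n\|_p+\|M-M'\|_p\leq C$.
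\end{lem}
\begin{proof}
We may assume that $n$ is large. Write $p_m(x)=\Pb(W_m=x)$ for $x\in\Z-\rho m$. For $|x|\leq\chi m/2$, Stirling's formula gives
\begin{equation}\label{eqStirling}
\log p_m(x)=-\tfrac12\log(2\pi\chi m)-\frac{x^2}{2\chi m}+\Or\Big(\frac{1+|x|}m+\frac{|x|^3}{m^2}\Big).
\end{equation}

\emph{A substitute for reflection symmetry.} We claim that there are constants $K,K',x_0$ such that
\begin{equation}\label{eqReflect}
p_m(x)\leq p_{m+j}(x')
\end{equation}
whenever $m\geq0$, $|x|\geq x_0$, $K|x|\leq j\leq2K|x|$ and $|x|/2\leq|x'|\leq|x|-K'$. The signs of $x$ and $x'$ are arbitrary. We choose a small $c_1$, and then large $K$, $K'$, $x_0$ in this order. If $|x|\leq c_1m$, then by (\ref{eqStirling}) the logarithm of $p_{m+j}(x')/p_m(x)$ is at least
\begin{equation}
\Big[\frac{K'|x|}{2\chi m}-\frac{(K+C)|x|}m\Big]+\Big[\frac{x^2}{16\chi m}\min\Big(1,\frac{K|x|}m\Big)-\frac{C|x|^3}{m^2}\Big],
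\end{equation}
and both brackets are non-negative. If $|x|>c_1m$, then $p_m(x)\leq e^{-2c_1|x|}$ by Hoeffding's inequality. On the other hand (\ref{eqStirling}) gives $p_{m+j}(x')\geq c_K|x|^{-1/2}e^{-C|x|/K}$, with $c_K>0$ depending on $K$. This proves the claim.

\emph{The conditional tail of $M$.} Let $y\geq0$ and $v\in\Z-\rho n$. Assume that $x=y-v$ is at least a large constant $x_1$, and that $R=2y-v\leq c_2n$ for a small $c_2$. Note that $x\leq R$ and $|v|\leq R$. Let $T$ be the first time at which $W>y$, so that $y<W_T<y+1$. Then
\begin{equation}
\Pb(M>y,W_n=v)=\E[p_{n-T}(v-W_T);T\leq n].
\end{equation}
Take $j=\lceil3Kx/2\rceil$. Choose $v^+\in[R-K'-1,R-K']$ in the lattice of $W_{n+j}$, and $v^-\in[R+K'+2,R+K'+3]$ in the lattice of $W_{n-j}$. By (\ref{eqReflect}),
\begin{equation}
p_{n-j-T}(v^--W_T)\leq p_{n-T}(v-W_T)\leq p_{n+j-T}(v^+-W_T),
\end{equation}
where the first term is read as zero if $T>n-j$. Since $v^->y$, the strong Markov property gives $p_{n-j}(v^-)\leq\Pb(M>y,W_n=v)\leq p_{n+j}(v^+)$. With (\ref{eqStirling}) we get
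\begin{equation}\label{eqTail}
\log\Pb(M>y\,|\,W_n=v)=-\frac{R^2-v^2}{2\chi n}+\Or\Big(\frac Rn+\frac{R^3}{n^2}\Big).
\end{equation}
For the Brownian motion the same formula holds with no error term.

\emph{The coupling.} Let ${\cal T}(y)=\Pb(M>y\,|\,W_n)$. Given $(W_n,M)$, choose $U$ uniformly between ${\cal T}(M)$ and the left limit ${\cal T}(M-)$. Then $U$ is uniform on $[0,1]$ and independent of $W_n$. Put $R=2M-W_n$ and $\hat R=(W_n^2-2\chi n\log U)^{1/2}$. On the event $R\leq c_2n/2$ we apply (\ref{eqTail}) to the two inequalities ${\cal T}(M+x_1)\leq U\leq{\cal T}(M-1)$ and obtain
\begin{equation}
|R-\hat R|\leq C(1+R^2/n).
\end{equation}
The second application requires $M-1\geq\max(0,W_n+x_1)$. If this fails, the required bound holds directly, since $R\leq|W_n|+C\leq\hat R+C$. The variable $R/\sqrt n$ is sub-Gaussian, so the event $R>c_2n/2$ has exponentially small probability. Hence $\|R-\hat R\|_p\leq C$.

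Finally, couple $B_n$ to $W_n$ as in Proposition~\ref{PropKMT}(b), independently of $U$, and set $2M'=B_n+(B_n^2-2\chi n\log U)^{1/2}$. The pair $(B_n,M')$ has the correct law, and $|M-M'|\leq|W_n-B_n|+|R-\hat R|$. The coupling extends to the full paths by sampling them from their conditional laws.
\end{proof}

\end{document}
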